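\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zar}{\mathfrak Z}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\FC}{\operatorname{FC}}

\title{Discreteness of bounded Zariski topologies on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how short the equations can be that force an infinite group to be nontopologizable.
Answering a question of Banakh and Protasov, also posed by Dikranjan and Toller, we prove that the third Zariski topology of an infinite group is never discrete.
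The main step is a Burnside-type theorem: a finitely generated group in which every element satisfies one of finitely many nonsingular equations of degree at most three is virtually nilpotent of class at most two.
In the opposite direction, we prove that every group is a retract of an infinite group whose $42$nd Zariski topology is discrete and whose semigroup Zariski topology is hyperconnected.
In particular, some finitely generated nontopologizable group admits a non-discrete Hausdorff semigroup topology.
\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{nontopologizable} if it carries no non-discrete Hausdorff group topology. By a theorem of Markov~\cite{Markov}, a countable group is nontopologizable exactly when its identity is the only solution of some finite system of inequations. This paper concerns the degrees of these inequations and the role played in them by inversion. The results and their background are presented in this section, and the proofs occupy Sections~2, 3 and~4.

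A \emph{group polynomial of degree $n$} over a group $G$ is an expression
\[f(x)=a_0x^{\varepsilon_1}a_1\cdots x^{\varepsilon_n}a_n,\qquad a_i\in G,\quad \varepsilon_i=\pm1.\]
It is a \emph{semigroup polynomial} if every $\varepsilon_i$ equals $1$, and it is \emph{nonsingular} if $\varepsilon_1+\dots+\varepsilon_n\neq0$. We write $\Sol(f)=\{x\in G:f(x)=1\}$.

\begin{definition}
The \emph{group Zariski topology} $\Zar^\pm(G)$ has as a subbasis the complements of the sets $\Sol(f)$. Allowing only polynomials of degree at most $n$ gives the \emph{$n$-th Zariski topology} $\Zar^\pm_n(G)$. The \emph{semigroup Zariski topology} $\Zar(G)$ has as a subbasis the sets $\{x\in G:f(x)\ne g(x)\}$ for semigroup polynomials $f,g$.
\end{definition}

Thus a countable group is nontopologizable if and only if one of the topologies $\Zar_n^\pm(G)$ is discrete. Banakh and Protasov~\cite{BP} proved that $\Zar_2^\pm(G)$ is non-discrete for every infinite group $G$. They also observed that $\Zar^\pm_{665}(G)$ is discrete for the nontopologizable group of Olshanskii~\cite{Ol}. The first case left open is~\cite[Problem~1]{BP}, which was asked again by Dikranjan and Toller (see~\cite[Question~1.14]{BEMP}).

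\begin{question}[Banakh, Protasov; Dikranjan, Toller]\label{q}
Can $\Zar_3^\pm(G)$ be discrete for an infinite group $G$?
\end{question}

A space is \emph{hyperconnected} if it has no two disjoint nonempty open sets. Bardyla, Elliott, Mitchell and P\'eresse~\cite{BEMP} settled Question~\ref{q} for permutation groups with \emph{no algebraicity}, that is, those in which the pointwise stabilizer of any finite set has only infinite orbits outside that set. They showed that for such groups $\Zar(G)$, and hence the coarser topology $\Zar_3^\pm(G)$, is hyperconnected. We answer the question for all groups.

\begin{theorem}\label{three}
For every infinite group $G$ the topology $\Zar_3^\pm(G)$ is non-discrete.
\end{theorem}

Groups with an infinite abelian subgroup can be handled by a short Ramsey argument. The difficulty lies with torsion groups such as Tarski monsters, many of which are nontopologizable~\cite{KOO}. We deal with them by means of the following structure theorem.

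\begin{theorem}\label{cover}
Let $G$ be a finitely generated group. Suppose that $G$ is the union of finitely many sets, each of which is either $\Sol(f)$ for a nonsingular polynomial $f$ of degree at most $3$, or a coset of a subgroup of infinite index. Then $G$ has a subgroup of finite index that is nilpotent of class at most $2$.
\end{theorem}

For the single equation $x^3=1$ this gives Burnside's theorem that finitely generated groups of exponent $3$ are finite. Both the degree and the class in Theorem~\ref{cover} are optimal, see Remark~\ref{sharp}. The closest earlier results known to us are probabilistic. Amir, Blachar, Gerasimova and Kozma~\cite{ABGK} treated finitely generated groups in which a random walk satisfies $x^2=1$ with positive probability, or $x^3=1$ with probability close to $1$. Abdollahi and Soleimani Malekan~\cite{AS} treated profinite groups in which $x^3=1$ holds on a set of positive measure.

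Theorem~\ref{cover} also decides when $\Zar_3^\pm(G)$ is hyperconnected, outside a narrow class of groups. Let $\FC(G)$ be the subgroup of elements of $G$ with finitely many conjugates.

\begin{corollary}\label{hyper}
Let $G$ be a group that satisfies no nontrivial law, or that has a finitely generated subgroup which is not virtually nilpotent of class at most $2$. Then $\Zar_3^\pm(G)$ is hyperconnected if and only if $\FC(G)$ is the centre of $G$.
\end{corollary}

A group with no algebraicity has $\FC(G)=\{1\}$, and it satisfies no nontrivial law by a theorem of Ab\'ert~\cite{Abert}. So Corollary~\ref{hyper} contains the result of~\cite{BEMP} on $\Zar_3^\pm$.

We turn to larger degrees, and to the comparison of $\Zar(G)$ with $\Zar^\pm(G)$. Goffer and Greenfeld~\cite{GG} found the first group on which these two topologies differ. On an infinite symmetric group $\Zar(G)$ is hyperconnected~\cite{BEMP}, while $\Zar^\pm(G)$ is Hausdorff but not discrete~\cite{BGP}. We show that $\Zar(G)$ can be hyperconnected even when $\Zar^\pm(G)$ is discrete.

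\begin{theorem}\label{example}
Every group $\Gamma$ is a retract of an infinite group $G$, generated by $\Gamma$ and finitely many further elements, such that $\Zar^\pm_{42}(G)$ is discrete and $\Zar(G)$ is hyperconnected.
\end{theorem}

This strengthens the theorem of Trofimov~\cite{Tr} that every group embeds in a nontopologizable group (see also~\cite{KT}). A \emph{semigroup topology} is one in which multiplication is jointly continuous. Theorem~\ref{example} shows that the continuity of inversion can be the only obstruction to topologizing a group.

\begin{corollary}\label{para}
There is a finitely generated nontopologizable group that admits a non-discrete Hausdorff semigroup topology.
\end{corollary}

By Theorems~\ref{three} and~\ref{example}, the least $n$ for which $\Zar_n^\pm(G)$ is discrete on some infinite group satisfies $4\le n\le42$. We do not determine its exact value.

\section{Groups covered by equations of degree three}

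This section is devoted to Theorem~\ref{cover}. We write $g^h=h^{-1}gh$ and ${}^hg=hgh^{-1}$. The centralizer of $X$ in $H$ is $C_H(X)$, and $C(X)=C_G(X)$. A right coset of a subgroup is a left coset of a conjugate subgroup, so we usually speak just of cosets. Two subgroups are \emph{commensurable} if their intersection has finite index in both. We use two classical results.
\begin{enumerate}
\item[(N)] (B.~H.~Neumann~\cite{Neumann}) If a group is the union of $n$ cosets of subgroups, then one of these subgroups has index at most $n$.
\item[(S)] (Schlichting~\cite{Sch}; Bergman and Lenstra~\cite{BL}) If $Q\le G$ and the indices $[Q:Q\cap Q^y]$, $y\in G$, have a finite upper bound, then $Q$ is commensurable with a normal subgroup of $G$.
\end{enumerate}

\begin{definition}
A \emph{cubic set} in $G$ is a set $\{x\in G:xaxbxc=1\}$ with $a,b,c\in G$. A group is \emph{$k$-cubic} if it is the union of $k$ cubic sets.
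\end{definition}

Left translates of cubic sets are cubic. Being $k$-cubic passes to quotients, to ultrapowers, and to subgroups that contain the coefficients.

\begin{lemma}\label{reduce}
Let $G$ be any group with a finite cover as in Theorem~\ref{cover}. If $\FC(G)$ has infinite index, then $G$ is $k$-cubic for some $k$.
\end{lemma}

\begin{proof}
Up to inversion and cyclic permutation, a nonsingular equation of degree at most $3$ has one of the forms
\[x=a,\qquad xax=bx^\eta c\quad(\eta\in\{0,1\}),\qquad xaxbxc=1.\]
The first defines a coset of the trivial subgroup, which has infinite index. Let $S$ be defined by an equation of the second form. If $x,dx\in S$, then $dxadx={}^b(d^\eta)\,xax$, and so ${}^{xa}d=d^{-1}\cdot{}^b(d^\eta)$. Hence $S\cap d^{-1}S$ lies in one coset of $C({}^ad)$, and this subgroup has infinite index when $d\notin\FC(G)$.

Suppose that the cover has $n$ sets of the second form, and choose $p_0,\dots,p_n$ distinct modulo $\FC(G)$. For each $x\in G$, either two of the elements $p_jx$ lie in the same set of the second form, or some $p_jx$ lies in one of the other sets of the cover. Therefore $G$ is covered by finitely many cubic sets and finitely many left cosets of subgroups $H_1,\dots,H_r$ of infinite index.

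If $r>0$, choose a left coset of $H_r$ that does not occur in this cover. It is covered by the cubic sets and the cosets of $H_1,\dots,H_{r-1}$. By translating, we cover each left coset of $H_r$ by finitely many sets of these kinds. This eliminates $H_r$, and induction on $r$ finishes the proof.
\end{proof}

All our information about cubic sets comes from the next two identities. The first is a version with coefficients of the identity $d^{x^2}d^xd=1$ in groups of exponent $3$.

\begin{lemma}\label{identities}
Let $S=\{x\in G:xaxbxc=1\}$, let $p,p'\in G$, and put $d=p^{-1}p'$.
\begin{enumerate}[\rm(i)]
\item If $pq,p'q\in S$, then ${}^{qa}(pp'^{-1})=p^{-1}d^{qc}p'$.
\item Let $m,m',v,v'\in G$, and put
\[e={}^p(mm'^{-1}),\qquad u=d^{mv}(d^{mv'})^{-1}.\]
Let $W$ be the set of all $w\in G$ with $w\{p,p'\}\{m,m'\}\{v,v'\}\subseteq S$. Then ${}^we\,({}^{w'}e)^{-1}$ commutes with $u^c$ for all $w,w'\in W$.
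\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x=pq$ and $x'=p'q$. Since $xax=c^{-1}x^{-1}b^{-1}$, and likewise for $x'$, we have $(xax)(x'ax')^{-1}=(x^{-1}x')^c=d^{qc}$. Multiplying out, the left-hand side equals $p\cdot{}^{qa}(pp'^{-1})\cdot p'^{-1}$.

(ii) Let $w\in W$ and $h={}^{aw}(pp'^{-1})$. Apply (i) to the pair $wp,wp'$, which has the same $d$, first with $q=mv$ and then with $q=mv'$. Dividing the two equalities gives ${}^{mv}h\,({}^{mv'}h)^{-1}=u^{cwp}$, that is,
\[{}^vh\,({}^{v'}h)^{-1}=u^{cwpm}.\]
The left-hand side does not involve $m$. So $u^{cwpm}=(u')^{cwpm'}$, where $u'=d^{m'v}(d^{m'v'})^{-1}$. Equivalently, $({}^we)^{-1}\,u^c\,({}^we)=(u')^c$. Since $(u')^c$ does not depend on $w$, the assertion follows.
\end{proof}

In the next three lemmas $G=S_1\cup\dots\cup S_k$, where
\[S_i=\{x\in G:xa_ixb_ixc_i=1\}.\]
Part (i) of Lemma~\ref{identities} will show that centralizers are close to being normal, and part (ii) will produce large centralizers. In an infinite finitely generated torsion group these two conclusions turn out to be incompatible.

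\begin{lemma}\label{commute}
Let $H\le G$, $y\in G$ and $p_0,\dots,p_k\in C(H)$. Then there are $i$ and $j<l$ such that ${}^{ya_i}(p_jp_l^{-1})$ centralizes a subgroup of index at most $k^3$ in $H$.
\end{lemma}

\begin{proof}
For every $g\in H$ there are $i$ and $j<l$ with $p_jgy,p_lgy\in S_i$. Since $g$ commutes with $p_j^{-1}p_l$, Lemma~\ref{identities}(i) gives
\[{}^g\bigl({}^{ya_i}(p_jp_l^{-1})\bigr)=p_j^{-1}(p_j^{-1}p_l)^{yc_i}p_l.\]
The right-hand side is independent of $g$. So the elements $g$ belonging to a given triple $(i,j,l)$ lie in one coset of $C_H({}^{ya_i}(p_jp_l^{-1}))$. There are at most $k^3$ triples, and (N) applies.
\end{proof}

We combine this lemma with the following observation about subgroups $Q,Q_1,\dots,Q_k$ of a group.
\begin{enumerate}
\item[$(*)$] If for all $p_0,\dots,p_k\in Q$ some $p_jp_l^{-1}$ with $j<l$ lies in $Q_1\cup\dots\cup Q_k$, then $[Q:Q\cap Q_i]\le k^2$ for some $i$.
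\end{enumerate}
Indeed, a longest sequence $(p_j)$ in $Q$ with no such quotient has at most $k$ terms. The cosets $(Q\cap Q_i)p_j$ cover $Q$, so $(*)$ follows from (N).

For $H\le G$ consider the subgroup
\[Q(H)=\{g\in G:[H:C_H(g)]<\infty\}.\]

\begin{lemma}\label{normal}
For every $H\le G$ there is a subgroup $G_0$ of index at most $k$ in $G$ such that $Q(H)$ is commensurable with a normal subgroup of $G_0$.
\end{lemma}

\begin{proof}
Let $Q=Q(H)$ and $y\in G$. Any $p_0,\dots,p_k\in Q$ centralize a common subgroup of finite index in $H$. By Lemma~\ref{commute}, some $p_jp_l^{-1}$ with $j<l$ lies in some $Q^{ya_i}$. Applying $(*)$ and conjugating, we find $i$ such that
\begin{equation}\label{index}
[{}^{a_i}Q:{}^{a_i}Q\cap Q^y]\le k^2.
\end{equation}

Order the commensurability classes of conjugates of $Q$ by inclusion up to finite index. By~\eqref{index}, every class lies above the class of one of ${}^{a_1}Q,\dots,{}^{a_k}Q$. Hence there is a minimal class. As $G$ permutes the classes transitively and preserves the order, all classes are minimal. Consequently the groups ${}^{a_i}Q$ and $Q^y$ in~\eqref{index} are commensurable, and there are at most $k$ classes.

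The stabilizer $G_0$ of the class of $Q$ therefore has index at most $k$, and it contains $Q$. For $y\in G_0$ and $i$ as in~\eqref{index} we have
\[[Q:Q\cap Q^y]\le k^2\,[Q:Q\cap{}^{a_i}Q]<\infty.\]
Only finitely many bounds occur here, so (S) applies to $Q\le G_0$.
\end{proof}

When $G$ is finitely generated, let $K$ be the intersection of all its subgroups of index at most $k$. This is a normal subgroup of finite index. By Lemma~\ref{normal}, every $Q(H)$ is commensurable with a normal subgroup of $K$.

\begin{lemma}\label{torsion}
A finitely generated $k$-cubic torsion group $G$ is finite.
\end{lemma}

\begin{proof}
Suppose that $G$ is infinite. Since $K$ is finitely generated, Zorn's lemma gives a subgroup $R$ maximal among the normal subgroups of infinite index in $K$. Let $\pi\colon K\to K/R$ be the quotient map. Every nontrivial normal subgroup of $K/R$ has finite index. A finitely generated torsion group with finite conjugacy classes is finite, so $\FC(K/R)=\{1\}$. The same holds for each of the finitely many $G$-conjugates of $R$ in place of $R$.

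Call a subset of $K$ \emph{separated} if its elements are pairwise distinct modulo every $G$-conjugate of $R$. This property is preserved by inversion, by translation in $K$, and by conjugation in $G$.

\begin{claim}\label{small}
If $D\subseteq K$ is separated and $|D|=k+1$, then $\pi(C_K(D))$ is finite.
\end{claim}

\begin{proof}
Let $H=C_K(D)$ and $Q=Q(H)\cap K$. The group $\pi(Q)$ is commensurable with a normal subgroup of $K/R$, so it is finite or has finite index.

Let $X$ be the finite set of elements ${}^{a_i}(pp'^{-1})$ with $p\neq p'$ in $D$. Then $X\subseteq K\setminus R$. By Lemma~\ref{commute}, for each $y\in K$ there is $x\in X$ with ${}^yx\in Q$. If $\pi(Q)$ were finite, $K/R$ would be covered by finitely many cosets of centralizers of nontrivial elements. This contradicts (N).

So $\pi(Q)$ has finite index, and it is generated by the images of finitely many elements of $Q$. Some subgroup $H_0$ of finite index in $H$ centralizes these elements. Then $\pi(H_0)\le\FC(K/R)=\{1\}$.
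\end{proof}

By repeated use of the pigeonhole principle, there is $r$ such that every $k$-colouring of a product of three $r$-element sets is constant on some product of subsets of sizes $2$, $2$ and $k+1$. Choose separated sets $P,M\subseteq K$ of size $r$. Then choose $V\subseteq K$ of size $r$ such that $\{d^{mv}:v\in V\}$ is a separated set of size $r$ whenever $d\in P^{-1}P\setminus\{1\}$ and $m\in M$. All three sets can be built one element at a time by (N), since each new element has to avoid only finitely many cosets of subgroups of infinite index.

For every $w\in K$ there are $i$, distinct $p,p'\in P$, distinct $m,m'\in M$, and $V'\subseteq V$ of size $k+1$ such that
\[w\{p,p'\}\{m,m'\}V'\subseteq S_i.\]
Fix one of the finitely many choices of $(i,p,p',m,m',V')$, and let $W$ be the set of $w\in K$ for which this inclusion holds. Put $d=p^{-1}p'$ and $e={}^p(mm'^{-1})$, and fix $v\in V'$. The set
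\[D=\bigl\{\bigl(d^{mv}(d^{mv'})^{-1}\bigr)^{c_i}:v'\in V'\bigr\}\]
is separated and has size $k+1$. By Lemma~\ref{identities}(ii), the elements ${}^we$ with $w\in W$ lie in one coset of $C_K(D)$. By Claim~\ref{small}, they have finitely many images under $\pi$. Hence $\pi(W)$ lies in finitely many cosets of the centralizer of $\pi(e)$, which has infinite index because $\pi(e)\ne1$. Finitely many such sets $\pi(W)$ cover $K/R$, contradicting (N).
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{cover}}]
If $\FC(G)$ has finite index, then it is finitely generated, so its centre has finite index and we are done. Otherwise $G$ is $k$-cubic by Lemma~\ref{reduce}, and we keep the notation above. We first show that every $g\in K$ has a positive power whose normal closure in $K$ is abelian.

Let $T$ be the set of $y\in G$ such that some positive power of ${}^yg$ commutes with some positive power of $g$. Clearly $T=T^{-1}$. An element $y$ lies in $T$ exactly when ${}^yg$ has a positive power in $Q(\langle g\rangle)$. This subgroup is commensurable with its $K$-conjugates, so $KT=T$. Choose $r\ge1$ such that $g^r$ commutes with $(g^r)^{a_i}$ whenever $a_i\in T$, and put $n=(k^3)!$.

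Let $y\in K$. By Lemma~\ref{commute} for $H=\langle g^r\rangle$ and by $(*)$, there is $i$ such that $C(g^r)\cap C(g^{rn})^{ya_i}$ has index at most $k^2$ in $C(g^r)$. Hence
\[{}^{ya_i}(h^n)\text{ commutes with }g^{rn}\text{ for every }h\in C(g^r).\]
Taking $h=g$ shows that $ya_i\in T$, so $a_i\in T$. We may therefore take $h=(g^r)^{a_i}$, and we find that ${}^y(g^{rn})$ commutes with $g^{rn}$. Thus the normal closure of $g^{rn}$ in $K$ is abelian.

Let $F$ be generated by all abelian normal subgroups of $K$. Then $F$ is normal in $G$, and $G/F$ is a torsion group. By Lemma~\ref{torsion}, $F$ has finite index, so it is finitely generated. Hence $F$ is a product of finitely many abelian normal subgroups, and it is nilpotent by Fitting's theorem.

Let $F_0$ be a torsion-free subgroup of finite index in $F$. For $g,y\in F_0$, some positive powers of $g$ and ${}^yg$ commute. Roots are unique in torsion-free nilpotent groups, so $g$ and ${}^yg$ commute. By Levi's theorem~\cite{Levi}, if every element of a group commutes with its conjugates, then the third term of the lower central series has exponent dividing $3$. Therefore $F_0$ has class at most $2$.
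\end{proof}

\begin{remark}\label{sharp}
Let $\omega$ be a primitive cube root of unity. Let $G$ be generated by the upper unitriangular $3\times3$ matrices over $\Z[\omega]$ and by $r=\operatorname{diag}(1,\omega,\omega^2)$. For each $x\in G$, one of $x$ and $xr$ has eigenvalues $1,\omega,\omega^2$, so $x^3=1$ or $(xr)^3=1$. This group is finitely generated and not virtually abelian.

Next, extend the lamplighter group $(\Z/2\Z)\wr\Z$ by the involution $r$ that reflects $\Z$. Each element outside the lamplighter group squares into $\bigoplus_\Z\Z/2\Z$, so every $x$ satisfies $x^4=1$ or $(xr)^4=1$. This group is finitely generated and not virtually nilpotent.
\end{remark}

\section{The third Zariski topology}

We now deduce Theorem~\ref{three} and Corollary~\ref{hyper}. A singular polynomial of degree at most $3$ has degree $0$ or $2$. Its solution set is therefore empty or a coset of the centralizer of an element.

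\begin{lemma}\label{abelian}
If $G$ has an infinite abelian subgroup $A$, then $\Zar_3^\pm(G)$ is non-discrete.
\end{lemma}

\begin{proof}
Otherwise $G\setminus\{1\}$ is a finite union of sets $\Sol(f)$ with $f$ of degree at most $3$ and $f(1)\neq1$. Choose a sequence in $A$ none of whose nonempty finite subproducts equals $1$. Hindman's theorem~\cite{Hindman} implies that for every finite colouring of the nonempty finite subsets of $\N$ there are three disjoint sets whose seven unions have the same colour. Hence there are $r,s,t\in A$ and one of our polynomials $f$ such that
\[r,\ s,\ t,\ rs,\ rt,\ st,\ rst\in\Sol(f).\]

Write $f(x)=\alpha(x)\beta(x)\gamma(x)c^{-1}$, where $c=f(1)^{-1}$ and each of $\alpha,\beta,\gamma$ has the form $x\mapsto gx^\varepsilon g^{-1}$ with $\varepsilon\in\{-1,0,1\}$. These maps are homomorphisms on $A$, and $\alpha(x)\beta(x)=c\gamma(x)^{-1}$ for $x\in\Sol(f)$. Dividing this equality for $xs$ by the one for $x$, we obtain
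\[\alpha(s)\cdot\alpha(x)\beta(s)\alpha(x)^{-1}=c\gamma(s)^{-1}c^{-1}\qquad\text{for }x\in\{r,rt,t\}.\]
The cases $x=r$ and $x=rt$ show that $\alpha(t)$ commutes with $\beta(s)$. The case $x=t$ then gives $\alpha(s)\beta(s)=c\gamma(s)^{-1}c^{-1}$. But $\alpha(s)\beta(s)=c\gamma(s)^{-1}$, so $c=1$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{three}}]
Suppose that $G\setminus\{1\}=\Sol(f_1)\cup\dots\cup\Sol(f_n)$, where every $f_i$ has degree at most $3$. By Lemma~\ref{abelian}, $G$ has no infinite abelian subgroup. Every infinite locally finite group has one, by the theorem of Hall, Kulatilaka and Kargapolov~\cite{HK}. So $G$ has an infinite finitely generated subgroup. Adjoining the coefficients of the $f_i$ to this subgroup, we may assume that $G$ itself is finitely generated.

For singular $f_i$, a nonempty set $\Sol(f_i)$ is a coset of a subgroup. It is disjoint from that subgroup, because it does not contain $1$. Let $G_1$ be the intersection of those of these subgroups that have finite index, with $G_1=G$ if there are none. Then $G_1$ is covered by $\{1\}$, the sets $\Sol(f_i)$ with $f_i$ nonsingular, and finitely many cosets of subgroups of infinite index. Finitely many left translates of these sets cover $G$. By Theorem~\ref{cover}, $G$ is virtually nilpotent. Being infinite and finitely generated, it has an element of infinite order, which is a contradiction.
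\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{hyper}}]
If $a\in\FC(G)$ is not central, then $G$ is a finite union of proper closed sets $\{x:{}^xa=b\}$. So $\Zar_3^\pm(G)$ is not hyperconnected.

Now let $\FC(G)$ be the centre. It has infinite index, since otherwise $\FC(G)=G$ and $G$ would be abelian. Suppose that $\Zar_3^\pm(G)$ is not hyperconnected. Then $G$ is a finite union of proper subsets $\Sol(f)$ with $f$ of degree at most $3$. For singular $f$, such a set is empty or a coset of the centralizer of a noncentral element, and this centralizer has infinite index. By Lemma~\ref{reduce}, $G$ is $k$-cubic for some $k$, and so is every ultrapower of $G$.

Each finitely generated subgroup of an ultrapower lies in a finitely generated subgroup containing the coefficients. By Theorem~\ref{cover}, it is virtually nilpotent of class at most $2$. In particular this holds for the finitely generated subgroups of $G$. Moreover, no ultrapower of $G$ contains a free group of rank $2$, so $G$ satisfies a nontrivial law. This contradicts the hypothesis.
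\end{proof}

\section{Nontopologizable groups with hyperconnected semigroup Zariski topology}

Here we prove Theorem~\ref{example} and Corollary~\ref{para}. Several ingredients come from earlier work. Iterated small cancellation over amalgams with malnormal amalgamated subgroups goes back to Shelah~\cite{Shelah}, see also~\cite{PR}. Building the kernel of a map onto $\Z$ by repeatedly amalgamating a group with its shift appears in~\cite{OOS}. A word with alternating exponents and distinct coefficients is used in~\cite{GG}, and in~\cite{KOO} the identity is isolated by intersecting an open subgroup with a conjugate. In our construction the shift lets us impose one equation on all elements outside a prescribed subgroup, using relators of the same length at every stage.

A subgroup $C\le A$ is \emph{malnormal} if $C\cap C^g=\{1\}$ for every $g\in A\setminus C$. This relation is transitive. We follow the terminology of~\cite[Section~V.11]{LS} for an amalgam $P=A*_CB$, and $|g|$ denotes syllable length. A \emph{piece} of a symmetrized set $R\subseteq P$ is an element $b$ such that two distinct members of $R$ have semi-reduced forms $bc$ and $bc'$. The set $R$ satisfies $C'(\lambda)$ if $|b|<\lambda|bc|$ in every such situation and all members of $R$ have length greater than $1/\lambda$. We use the following form of Greendlinger's lemma~\cite[Theorem~V.11.2]{LS}.
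\begin{enumerate}
\item[(G)] Let $R$ satisfy $C'(\lambda)$ with $\lambda\le1/6$. Then every nontrivial element of the normal closure of $R$ has a reduced form $usv$, where some cyclically reduced $\rho\in R$ has a reduced form $ss'$ and $|s|>(1-3\lambda)|\rho|$.
\end{enumerate}

Fix a group $\Gamma$. Let $Z$ be free abelian with basis $z_1,\dots,z_{42}$, with indices read modulo $42$. Put $z=z_1\cdots z_{42}$ and $E=\Gamma\times Z$. For a homomorphism $\sigma$ fixing $E$ pointwise, and $y$ in its domain, write
\[r(y)=\prod_{i=1}^{21}y\,z_{2i-1}\,\sigma(y)^{-1}z_{2i}.\]

\begin{lemma}\label{chain}
There are a chain of groups $H_0\le H_1\le\cdots$ with union $H$, an injective endomorphism $\sigma$ of $H$, and a homomorphism $\chi\colon H\to E/\langle z\rangle$ with the following properties. We have $H_0=E$ and $H_1=E*\langle a\rangle$ with $a$ of infinite order. The map $\sigma$ fixes $E$ pointwise, $\chi$ extends the quotient map on $E$, and $\chi\circ\sigma=\chi$. Moreover, for all $m\ge1$:
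\begin{enumerate}[\rm(a)]
\item $H_{m+1}=\langle H_m,\sigma(H_m)\rangle$ and $H_m\cap\sigma(H_m)=\sigma(H_{m-1})$;
\item $H_{m-1}$ and $\sigma(H_{m-1})$ are malnormal in $H_m$;
\item $r(y)=1$ for every $y\in H_{m-1}\setminus E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\sigma$ the identity on $H_0$ and with $\chi(a)=1$. Then (b) and (c) hold for $m=1$. Suppose that $H_m$, the map $\sigma\colon H_{m-1}\to H_m$, and $\chi$ on $H_m$ have been constructed. Put $A=H_m$ and $C=\sigma(H_{m-1})$. Extend $\sigma$ to an isomorphism of $H_m$ onto a new group $B$ with $A\cap B=C$, and let $P=A*_CB$. Extend $\chi$ to $P$ by $\chi(\sigma(y))=\chi(y)$.

By (b), $C$ is malnormal in both $A$ and $B$, and the subgroup $E\le C$ is malnormal in $A$. We also have
\begin{equation}\label{moves}
\sigma(c)\notin EcE\qquad\text{for all }c\in A\setminus E.
\end{equation}
Indeed, let $c\in H_j\setminus H_{j-1}$ with $1\le j\le m$. The equality $H_j\cap\sigma(H_j)=\sigma(H_{j-1})$ holds in $P$, so $\sigma(c)\notin H_j$.

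Let $Y=H_m\setminus(H_{m-1}\cup C)$. For $y\in Y$ we have $y\in A\setminus C$ and $\sigma(y)\in B\setminus C$, so $r(y)$ is cyclically reduced of length $42$. For $\varepsilon=\pm1$, let $\mathcal R^\varepsilon$ be the set of all conjugates in $P$ of the elements $r(y)^\varepsilon$ with $y\in Y$. Put $\mathcal R=\mathcal R^{1}\cup\mathcal R^{-1}$. Each member of $\mathcal R$ translates a line in the Bass--Serre tree of $P$ by $42$ edges. We call these lines \emph{axes}. The \emph{base edge} joins the vertices stabilized by $A$ and $B$.

\begin{claim}\label{pieces}
Suppose that the axes of $\rho\in\mathcal R^\varepsilon$ and $\rho'\in\mathcal R^{\varepsilon'}$ share five edges, along which $\rho$ and $\rho'$ translate in the same direction. Then $\varepsilon=\varepsilon'$ and $\rho=\rho'$.
\end{claim}

\begin{proof}
Conjugating, we may assume that the first shared edge is the base edge. Then both elements are $C$-conjugates of cyclic permutations of words $r(y)^{\pm1}$. Since $Y=Y^{-1}$, after one more conjugation we can write
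\[\rho=g_1\zeta_1\cdots g_{42}\zeta_{42},\qquad \rho'=c_0\,g'_1\zeta'_1\cdots g'_{42}\zeta'_{42}\,c_0^{-1},\qquad c_0\in C.\]
Here the $g_i$ alternate between $y$ and $\sigma(y)^{-1}$ for some $y\in Y$, starting with either one, and $\zeta_i=z_{s+\varepsilon i}^{\,\varepsilon}$ for some $s$. The primed letters are described in the same way by $y'$, $s'$ and $\varepsilon'$. The next four edges coincide, so there are $c_1,\dots,c_4\in C$ with
\[g_i'=c_{i-1}^{-1}g_i\tilde c_i,\quad\text{where }\tilde c_i=\zeta_ic_i(\zeta_i')^{-1}\in C\qquad(1\le i\le4).\]

We have $g_1=g_3$ and $g_1'=g_3'$, so $g_1^{-1}c_2c_0^{-1}g_1=\tilde c_3\tilde c_1^{-1}$. Malnormality of $C$ gives $c_0=c_2$ and $\tilde c_1=\tilde c_3$. In the same way, $i=2$ and $i=4$ give $c_1=c_3$. Hence
\[c_1^{-1}(\zeta_3^{-1}\zeta_1)c_1=(\zeta_3')^{-1}\zeta_1'.\]
As $\zeta_1\ne\zeta_3$ and $E$ is malnormal in $A$, it follows that $c_1\in E$.

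Since $c_0=c_2$, the elements $g_1\zeta_1g_2\zeta_2$ and $g_1'\zeta_1'g_2'\zeta_2'$ are conjugate. Their images under $\chi$ are the central elements $\chi(\zeta_1\zeta_2)$ and $\chi(\zeta_1'\zeta_2')$. So $\zeta_1\zeta_2$ and $\zeta_1'\zeta_2'$ are congruent modulo $\langle z\rangle$. Together they involve at most four basis elements, so they are equal. This forces $\varepsilon=\varepsilon'$ and $s\equiv s'\pmod{42}$. Therefore $\zeta_i=\zeta_i'$ for all $i$, and
\[g_1'=c_0^{-1}g_1c_1,\qquad g_2'=c_1^{-1}g_2\tilde c_2,\qquad \tilde c_2=\zeta_2c_0\zeta_2^{-1}.\]

If $g_1\in A$, then $g_2=\sigma(g_1)^{-1}$ and $g_2'=\sigma(g_1')^{-1}$, whence $\sigma(c_0)=\tilde c_2$. If $g_1\in B$, then $g_1=\sigma(g_2)^{-1}$ and $g_1'=\sigma(g_2')^{-1}$, whence $\sigma(\tilde c_2)=c_0$. In both cases $c_0\in E$ by~\eqref{moves}. Thus $c_0$ and $c_1$ commute with $Z$. We get $g_i'=c_0^{-1}g_ic_1$ for all odd $i$ and $g_i'=c_1^{-1}g_ic_0$ for all even $i$. Substituting gives $\rho'=\rho$.
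\end{proof}

Let $R$ be the symmetrized set of weakly cyclically reduced members of $\mathcal R$, and let $o$ be the midpoint of the base edge. For $g\notin C$ the segment $[o,go]$ contains $|g|$ vertices. For $\rho\in R$ the vertices of $[o,\rho o]$ lie on the axis of $\rho$, in the order of translation. If $\rho=bc$ is semi-reduced and $b\notin C$, then the first $|b|$ of them are the vertices of $[o,bo]$. By Claim~\ref{pieces}, every piece has length at most $5<42/8$. So $R$ satisfies $C'(1/8)$.

Let $N$ be the normal closure of $R$, and put $H_{m+1}=P/N$. By (G), every $g\in N\setminus\{1\}$ contains at least $27$ consecutive syllables of a member of $R$. Hence $A$ and $B$ embed in $H_{m+1}$, and their images intersect in $C$. This proves (a). Since $\chi(r(y))=\chi(z)=1$, the map $\chi$ descends to $H_{m+1}$. Condition (c) for $m+1$ holds on $Y$ by construction and on $H_{m-1}\setminus E$ by induction. It holds on $C\setminus E$ because $r(\sigma(y))=\sigma(r(y))$ for $y\in H_{m-1}$.

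It remains to show that $A$ and $B$ are malnormal in $H_{m+1}$. We treat $A$, and the argument for $B$ is the same. Let $v$ be the vertex stabilized by $A$. For $g\in N\setminus\{1\}$, all vertices of $[o,go]$ lie on $[v,gv]$, so (G) gives
\begin{equation}\label{green}
[v,gv]\text{ shares at least $26$ edges with some axis.}
\end{equation}

Suppose that $g\in P\setminus AN$ and $gbg^{-1}\in Nb'$ for some $b,b'\in A\setminus\{1\}$. Choose $g$ in its coset modulo $N$ so that $[v,gv]$ is as short as possible. Then $[v,gv]$ shares at most $21$ edges with any axis, since otherwise multiplying $g$ on the left by a member of $\mathcal R$ would shorten it.

The element $h=gbg^{-1}$ fixes $gv$, which is at distance at least $2$ from $v$. By malnormality of $C$, no nontrivial element fixes two adjacent edges. So $hv\ne v$. Let $p\in[v,gv]$ be the fixed vertex of $h$ nearest to $v$. Then
\[[v,hv]=[v,p]\cup h[p,v].\]
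Apply~\eqref{green} to $h(b')^{-1}\in N\setminus\{1\}$. The axis of some $\rho\in\mathcal R^{\varepsilon}$ shares at least $26$ edges with $[v,hv]$, and at most $21$ with each half. So it contains the segment $I$ formed by the last five edges of $[v,p]$, and it also contains $hI$. The element $\rho$ translates towards $p$ along one of $I$, $hI$ and away from $p$ along the other. Thus $h\rho h^{-1}\in\mathcal R^\varepsilon$ and $\rho^{-1}\in\mathcal R^{-\varepsilon}$ translate along $hI$ in the same direction. This contradicts Claim~\ref{pieces}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{example}}]
With the notation of Lemma~\ref{chain}, form the ascending HNN extension
\[G=\langle H,t\mid tyt^{-1}=\sigma(y)\text{ for }y\in H\rangle.\]
Then $G=L\rtimes\langle t\rangle$, where $L=\bigcup_{k\geq0}t^{-k}Ht^k$. We also write $\sigma$ for conjugation by $t$ on $L$. By (a), $G$ is generated by $\Gamma$, $z_1,\dots,z_{42}$, $a$ and $t$. Extending $\chi$ by $\chi(t)=1$ and projecting to $\Gamma$ gives a retraction $G\to\Gamma$.

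For $j\in\Z$ let $L_j$ be the ascending union $\bigcup_{k\ge|j|}\sigma^{-k}(H_{j+k})$. If $j\ge1$ and $y\in H_j\setminus H_{j-1}$, then (a) gives $\sigma^k(y)\in H_{j+k}\setminus H_{j+k-1}$ for all $k\ge0$, so $y\in L_j\setminus L_{j-1}$. It follows that
\[L_j\le L_{j+1}=\sigma(L_j),\qquad\bigcup_jL_j=L,\qquad\bigcap_jL_j=E.\]
Let $T=E\times\langle t\rangle$. We claim that
\begin{equation}\label{trivial}
T\cap T^a=\{1\}.
\end{equation}
Suppose that $e\in E$ and $aet^qa^{-1}\in T$. Then $\sigma^q(a)\in EaE\subseteq L_1\setminus L_0$. Since $\sigma^q(a)\in L_{q+1}\setminus L_q$, we get $q=0$. Now $aea^{-1}\in E$ in $E*\langle a\rangle$, so $e=1$.

\smallskip
\emph{The topology $\Zar_{42}^\pm(G)$ is discrete.} Consider the polynomial
\[w(x)=\prod_{i=1}^{21}x\,z_{2i-1}t\,x^{-1}\,t^{-1}z_{2i}\]
of degree $42$. Since $t$ commutes with $Z$, we have $w(yt^q)=r(y)$ for all $y\in L$ and $q\in\Z$. If $y\in E$, then $r(y)=z\neq1$. If $y\notin E$, then $r(y)=1$, by (c) and the equality $r\circ\sigma=\sigma\circ r$. So $T=G\setminus\Sol(w)$ is open. Left and right translations are homeomorphisms of $\Zar_{42}^\pm(G)$, so~\eqref{trivial} shows that every point is isolated.

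\smallskip
\emph{The topology $\Zar(G)$ is hyperconnected.} Put $x_k=t^kat^k$ for $k\ge0$. It suffices to show that every nonempty subbasic open set contains all but finitely many $x_k$. So let $f,g$ be semigroup polynomials with $f(x_k)=g(x_k)$ for infinitely many $k$. We prove that $f=g$.

Comparing images in $G/L\cong\Z$ shows that $f$ and $g$ have the same degree $n$. We use induction on $n$, the case $n=0$ being clear. Write $f(x)=f_1(x)xb$ and $g(x)=g_1(x)xb'$, and let $b(b')^{-1}=yt^q$ with $y\in L$. For infinitely many $k$,
\begin{equation}\label{last}
x_k\,yt^q\,x_k^{-1}=f_1(x_k)^{-1}g_1(x_k).
\end{equation}
We have $x_k\in t^{2k}L_1$, and $L_jt^p=t^pL_{j-p}$ for all $j,p\in\Z$. Move all powers of $t$ to the left in $f_1(x_k)$ and $g_1(x_k)$. Negative powers come only from the fixed coefficients, so both elements lie in $\langle t\rangle L_M$ for some $M$ independent of $k$. Hence the element~\eqref{last} lies in $L_Mt^qL_M\subseteq L_{M+|q|}t^q$. Conjugating by $t^k$, we obtain
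\[a\,\sigma^k(y)\,\sigma^q(a)^{-1}\in L_{M+|q|-k}\]
for infinitely many $k$. For these $k$ the elements $\sigma^k(y)$ lie in one fixed $L_j$, so $y\in\bigcap_iL_i=E$. Then $\sigma^k(y)=y$, and the same display gives $ay\sigma^q(a)^{-1}\in E$. Thus $yt^q\in T\cap T^a$, and $b=b'$ by~\eqref{trivial}. Therefore $f_1(x_k)=g_1(x_k)$ for infinitely many $k$, and the induction hypothesis applies.
\end{proof}

Corollary~\ref{para} now follows from the analogue of Markov's theorem for countable algebras~\cite{Taimanov,Kotov}. We include the standard argument for the case we need.

\begin{proof}[{\bf Proof of Corollary~\ref{para}}]
Let $G$ be given by Theorem~\ref{example} for the trivial group $\Gamma$. It is finitely generated. It is nontopologizable, since every Hausdorff group topology contains $\Zar^\pm_{42}(G)$. Let $B_n$ be the ball of radius $n$ about $1$ in a word metric.

The identity is not isolated in the hyperconnected $T_1$ topology $\Zar(G)$. So we can successively choose $s_0,s_1,\ldots\in G\setminus\{1\}$ such that $f(1)\ne g(1)$ implies $f(s_i)\neq g(s_i)$ whenever $f$ and $g$ are products of at most $2^{i+3}$ factors from $\{x\}\cup B_i\cup\{s_0,\dots,s_{i-1}\}$.

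Let $U_n$ be the set of finite, possibly empty, products that have, for each $i\ge n$, at most $2^{i-n}$ factors of the form $s_i^h$ with $h\in B_{i-n}$, in any order, and no other factors. Then $U_{n+1}U_{n+1}\subseteq U_n$, and $U_{n+r}^h\subseteq U_n$ for $h\in B_r$. Hence the sets $gU_n$ form neighbourhood bases of a semigroup topology. It is non-discrete because $s_n\in U_n$.

Suppose that $gu=u'$ with $g\in B_n$ and $u,u'\in U_n$. Let $i$ be the largest index occurring in $u$ or $u'$. By the choice of $s_i$, the equality remains true when $s_i$ is replaced by $1$. Repeating this step gives $g=1$. So $gU_n\cap U_n=\varnothing$ for $g\in B_n\setminus\{1\}$, and the topology is Hausdorff.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A.~Abdollahi, M.~Soleimani Malekan, \emph{Profinite groups with many elements of bounded order}, arXiv:2012.13886.

\bibitem{Abert} M.~Ab\'ert, \emph{Group laws and free subgroups in topological groups}, Bull. London Math. Soc. \textbf{37} (2005), 525--534.

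\bibitem{ABGK} G.~Amir, G.~Blachar, M.~Gerasimova, G.~Kozma, \emph{Probabilistic laws on infinite groups}, arXiv:2304.09144.

\bibitem{BGP} T.~Banakh, I.~Guran, I.~Protasov, \emph{Algebraically determined topologies on permutation groups}, Topology Appl. \textbf{159} (2012), 2258--2268.

\bibitem{BP} T.~Banakh, I.~Protasov, \emph{Zariski topologies on groups}, arXiv:1001.0601.

\bibitem{BEMP} S.~Bardyla, L.~Elliott, J.~D.~Mitchell, Y.~P\'eresse, \emph{A note on intrinsic topologies of groups}, arXiv:2506.11500.

\bibitem{BL} G.~M.~Bergman, H.~W.~Lenstra, Jr., \emph{Subgroups close to normal subgroups}, J. Algebra \textbf{127} (1989), 80--97.

\bibitem{GG} G.~Goffer, B.~Greenfeld, \emph{A note on the Zariski topology on groups}, arXiv:2312.17727.

\bibitem{HK} P.~Hall, C.~R.~Kulatilaka, \emph{A property of locally finite groups}, J. London Math. Soc. \textbf{39} (1964), 235--239.

\bibitem{Hindman} N.~Hindman, \emph{Finite sums from sequences within cells of a partition of $N$}, J. Combin. Theory Ser. A \textbf{17} (1974), 1--11.

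\bibitem{KOO} A.~A.~Klyachko, A.~Yu.~Olshanskii, D.~V.~Osin, \emph{On topologizable and non-topologizable groups}, Topology Appl. \textbf{160} (2013), 2104--2120.

\bibitem{KT} A.~A.~Klyachko, A.~V.~Trofimov, \emph{The number of non-solutions of an equation in a group}, J. Group Theory \textbf{8} (2005), 747--754.

\bibitem{Kotov} M.~V.~Kotov, \emph{Topologizability of countable equationally Noetherian algebras}, Algebra and Logic \textbf{52} (2013), 105--115.

\bibitem{Levi} F.~W.~Levi, \emph{Groups in which the commutator operation satisfies certain algebraic conditions}, J. Indian Math. Soc. \textbf{6} (1942), 87--97.

\bibitem{LS} R.~C.~Lyndon, P.~E.~Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Markov} A.~A.~Markov, \emph{On unconditionally closed sets}, Mat. Sbornik \textbf{18} (1946), 3--28.

\bibitem{Neumann} B.~H.~Neumann, \emph{Groups covered by finitely many cosets}, Publ. Math. Debrecen \textbf{3} (1954), 227--242.

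\bibitem{Ol} A.~Yu.~Olshanskii, \emph{A remark on a countable nontopologizable group}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1980), no.~3, 103.

\bibitem{OOS} A.~Yu.~Olshanskii, D.~V.~Osin, M.~V.~Sapir, \emph{Lacunary hyperbolic groups}, Geom. Topol. \textbf{13} (2009), 2051--2140.

\bibitem{PR} M.~Po\'or, A.~Rinot, \emph{A Shelah group in ZFC}, arXiv:2305.11155.

\bibitem{Sch} G.~Schlichting, \emph{Operationen mit periodischen Stabilisatoren}, Arch. Math. (Basel) \textbf{34} (1980), 97--99.

\bibitem{Shelah} S.~Shelah, \emph{On a problem of Kurosh, J\'onsson groups, and applications}, in: Word Problems II, North-Holland, 1980, 373--394.

\bibitem{Taimanov} A.~D.~Taimanov, \emph{On topologizing countable algebras}, Dokl. Akad. Nauk SSSR \textbf{243} (1978), 284--286.

\bibitem{Tr} A.~V.~Trofimov, \emph{A theorem on embedding into a nontopologizable group}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (2005), no.~3, 60--62.

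\end{thebibliography}

\end{document}
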